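\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ARL}{\mathrm{ARL}}

\title{Change-point detection beyond L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The CUSUM procedure is known to solve Lorden's minimax detection problem when the observations have independent and stationary increments. For other processes, the available results are asymptotic or concern a modified criterion. We solve Lorden's original problem in continuous time for an arbitrary positive likelihood ratio martingale, with a linear or exponential delay penalty, whenever the false alarm constraint is not degenerate. We prove that optimal rules exist and give necessary and sufficient conditions for optimality. Every optimal rule is a CUSUM rule with a moving floor and a moving barrier, randomized only on the barrier. The floor and the barrier are obtained from a backward recursion, and they are functions of the current state in Markov models. For L\'evy processes they are constants, so the theorem of Figueroa-L\'opez and \'Olafsson follows, together with uniqueness and with extensions to all false alarm levels and to exponential penalties. For Hawkes processes, the classical CUSUM rule can have infinite worst-case delay.
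\end{abstract}

\maketitle

\section{Introduction}

In quickest detection one monitors a random process whose law changes at an unknown time $\tau$, and tries to raise an alarm soon after $\tau$ but rarely before it. The main result of this paper extends the optimality theorem of Figueroa-L\'opez and \'Olafsson \cite{FO} from L\'evy processes to observations with no independence, stationarity, Markov or continuity properties.

We use the formulation of Lorden \cite{Lorden}. The expected delay is maximized over the change-point and over the history preceding it, and this worst case is to be minimized subject to a lower bound $\gamma$ on the mean time to a false alarm. For i.i.d.\ sequences, Lorden showed that the CUSUM rule of Page \cite{Page} is asymptotically optimal, and Moustakides \cite{M86} showed that it is exactly optimal. Ritov \cite{Ritov} gave a game-theoretic proof, and Poor \cite{Poor} treated exponential delay penalties.

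In continuous time, exact optimality is due to Beibel \cite{Beibel} and Shiryaev \cite{Shir} for Brownian motion, and to \cite{FO} for L\'evy processes. It also holds for It\^o processes \cite{M04}, for processes with continuous paths \cite{CF}, and for proportional changes in a Poisson intensity \cite{ELS}, provided that elapsed time is replaced by Kullback--Leibler information or by the number of jumps. When Lorden's criterion is left as it is, the general theory for dependent data is asymptotic \cite{Lai}. Exponential penalties and Hawkes processes are named in \cite{FO} as directions for further work; see \cite{Wang} for CUSUM procedures for the latter.

Two other non-asymptotic works are close to ours. Han, Tsung and Xian \cite{HTX} obtain optimal random control limits for finite dependent sequences under weighted delay criteria. Tajer \cite{Tajer} characterizes the value of Pollak's minimax problem for i.i.d.\ sequences by maximizing the mean time to a false alarm over survival processes under linear delay constraints. We use the same linearization. Lorden's problem, however, has a constraint for every time and every history, so its multiplier is a random measure. The idea of a least favorable change-point that depends on the observations comes from \cite{Ritov} and \cite{M08}. We also recall that Moustakides has proposed, in lectures, a CUSUM rule with a state-dependent reset level and threshold for discrete-time Markov data. We know of no published proof, and we claim no priority for that form of the rule.

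We show that the solution of Lorden's problem is always driven by a statistic
\[
S_t=\sup_{\tau<t}\,a_\tau L_t/L_\tau ,
\]
where $L$ is the likelihood ratio, multiplied by $e^{ct}$ if the penalty is exponential. An optimal rule never stops while $S_t<b_t$ and never continues when $S_t>b_t$. The floor $a$ and the barrier $b$ are read off from a backward recursion. Theorem \ref{main} also proves existence and characterizes the set of optimal rules. Its only hypothesis is that the minimax delay has not reached its supremum at $\gamma$, and without this an optimal rule need not exist. We do not obtain closed forms for $a$ and $b$. If ties $S_t=b_t$ matter, the theorem determines the correct tie-breaking through conditions rather than through a formula.

As in \cite{FO}, we first solve a problem on a grid and then refine the grid. Since no candidate solution is available in advance, we pass to the limit in the multipliers rather than in the stopping times.

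Section \ref{sec2} sets up the model. Section \ref{sec3} treats the discrete problem and then states and proves the main theorem. The proofs of three lemmas are in the appendix.

\section{Probabilistic framework}\label{sec2}

Let $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfy the usual conditions, where $\F_t$ is the information at time $t$ and $\PP$ is the law in the absence of a change. The post-change regime is described by its likelihood ratio $\Lambda$, a strictly positive c\`adl\`ag $\PP$-martingale with $\Lambda_0=1$. If the change occurs at $\tau$, the law $\PP_\tau$ of the observations up to time $t\ge\tau$ has density $\Lambda_t/\Lambda_\tau$. The model of \cite{FO} is a special case in which $\log\Lambda$ is a L\'evy process. Fix $c\ge0$ and put
\[
L_t:=e^{ct}\Lambda_t,\qquad \phi(x):=\int_0^xe^{cr}\,dr .
\]
A delay of length $x$ costs $\phi(x)$, so $c=0$ is Lorden's linear penalty.

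We allow randomization, represented as in \cite{BC}. A \emph{rule} is an adapted, right-continuous, non-increasing process $G$ with values in $[0,1]$. It determines the stopping times $T(x):=\inf\{t:G_t\le x\}$, and
\begin{equation}\label{layers}
G=\int_0^1\one_{[0,T(x))}\,dx .
\end{equation}
Its alarm time is $T:=T(\xi)$, with $\xi$ uniform on $(0,1)$ and independent of the observations. An ordinary stopping time $T$ is identified with $\one_{[0,T)}$. For an optional process $H\ge0$ set
\[
R_t(H):=\E\Big(\int_t^\infty H_r\,dr\,\Big|\,\F_t\Big),\qquad
W_t(H):=\E\Big(\int_t^\infty H_r\frac{L_r}{L_t}\,dr\,\Big|\,\F_t\Big),\qquad
\ARL(H):=\E\int_0^\infty H_r\,dr,
\]
with c\`adl\`ag versions whenever $\int H$, respectively $\int HL$, is integrable. For a rule $G$, $\ARL(G)=\E T$ is the mean time to a false alarm, and $W_\tau(G)=\E_\tau(\phi((T-\tau)^+)\,|\,\F_\tau)$. Its worst-case delay is
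\begin{equation}\label{delay}
D(G):=\inf\{\delta\ge0:\ W_\tau(G)\le\delta G_\tau\text{ a.s., for every }\tau\ge0\}.
\end{equation}
Thus the delay is conditioned on the history and on the absence of an earlier alarm. For ordinary stopping times and $c=0$, this is exactly the criterion of \cite{Lorden,FO}.

For a bounded stopping time $\sigma$ and $\delta>0$, let $\G_\sigma(\delta)$ denote the rules started at $\sigma$ with delay at most $\delta$. These are the adapted right-continuous $[0,1]$-valued processes $H$ that vanish before $\sigma$, are non-increasing from $\sigma$ on, and satisfy $W_t(H)\le\delta H_t$ for all $t\ge\sigma$. This class is closed under multiplication by a rule and under convex combinations with $\F_\sigma$-measurable coefficients. If $H\in\G_\sigma(\delta)$ and $\rho\ge\sigma$ is a bounded stopping time, then $H\one_{[\rho,\infty)}\in\G_\rho(\delta)$. A process has \emph{bounded support} if it vanishes after some deterministic time.

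\begin{lem}\label{basic}
Let $H\in\G_\sigma(\delta)$ and $\kappa:=c+1/\delta$.
\begin{enumerate}
\item[(i)] For $\epsilon>0$, the process $e^{-\epsilon(t-\sigma)}H_t$ belongs to $\G_\sigma(\delta')$ for some $\delta'<\delta$.
\item[(ii)] The rules $e^{-\kappa t}$ and $e^{-\kappa t}\one_{\{t<\sigma\}}+e^{-\kappa\sigma}H_t$ belong to $\G_0(\delta)$.
\item[(iii)] If $\sigma=0$, then $\E\int_t^\infty H_rL_r\,dr\le\delta e^{-t/\delta}$.
\end{enumerate}
\end{lem}

Two standard results will be used repeatedly. The \emph{section theorem} \cite[IV.84]{DM} gives, for an optional set $O$ and $\epsilon>0$, a stopping time whose graph lies in $O$ and which is finite with probability at least $\PP(\exists t:(t,\omega)\in O)-\epsilon$. Hence a relation between optional processes that holds at all bounded stopping times holds a.s.\ for all $t$. The \emph{Koml\'os lemma} \cite[Lem.\ A1.1]{DS} gives, for nonnegative random variables $f_n$, finite convex combinations of $f_n,f_{n+1},\dots$ that converge a.s.\ in $[0,\infty]$. By diagonalization, the same coefficients can serve countably many sequences.

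\section{Lorden's change-point problem}\label{sec3}

For $\gamma>0$, Lorden's problem is
\begin{equation}\label{problem}
\Pi_\gamma:=\inf\{D(G):\ \ARL(G)\ge\gamma\},
\end{equation}
and a rule attaining the infimum is called \emph{optimal}. The choice $T\equiv\gamma$ shows that $\Pi_\gamma\le\phi(\gamma)$. We also write
\[
\Pi_\infty:=\sup_{\gamma>0}\Pi_\gamma,\qquad \Gamma(\delta):=\sup\{\ARL(G):G\in\G_0(\delta)\}.
\]

\subsection{Discrete time}

Fix $\delta>0$. For an integer $n$ put $\Delta:=1/n$, $N:=n^2$, $m_n:=\phi(\Delta)$ and $\delta_n:=e^{-c\Delta}(\delta-m_n)$. We take $n$ so large that $\delta_n-m_n\ge\delta/2$, and note that $\delta_n-m_n\uparrow\delta$. For $s\ge0$ define $u^{n,0}_t(s):=0$ and
\begin{equation}\label{rec}
u^{n,k+1}_t(s):=\Big(\inf_{y\ge s}\Big\{\delta_n(y-s)+\Delta-m_ny+\E\big(u^{n,k}_{t+\Delta}(yL_{t+\Delta}/L_t)\,\big|\,\F_t\big)\Big\}\Big)^+ .
\end{equation}
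The conditional expectation is the optional projection for rational $y$, extended by continuity. By induction, $u^{n,k}_t(s)$ is optional, bounded by $k\Delta$, and non-increasing and $\delta$-Lipschitz in $s$. Write $u^n:=u^{n,N}$.

Fix $s\ge0$ and a bounded stopping time $\sigma$, and let $t_k:=\sigma+k\Delta$. A \emph{grid rule} is a process $H=\sum_{k<N}g_k\one_{[t_k,t_{k+1})}$, where $1\ge g_0\ge\dots\ge g_N=0$ and $g_k$ is $\F_{t_k}$-measurable. It is \emph{admissible} if $W_{t_k}(H)\le\delta_ng_k$ for all $k$. For $x=(x_k)_{k<N}$, with $x_k\ge0$ bounded and $\F_{t_k}$-measurable, define
\[
\Psi(H,x):=\E\Big(R_\sigma(H)-sW_\sigma(H)+\sum_{k<N}x_k\big(\delta_ng_k-W_{t_k}(H)\big)\Big).
\]

\begin{prop}\label{grid}
Every admissible grid rule $H$ belongs to $\G_\sigma(\delta)$ and satisfies $R_\sigma(H)-sW_\sigma(H)\le u^n_\sigma(s)$, with a.s.\ equality for at least one of them. Moreover, with the maximum taken over all grid rules,
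\begin{equation}\label{griddual}
\inf_x\max_H\Psi(H,x)=\E u^n_\sigma(s).
\end{equation}
\end{prop}

\begin{proof}
Let $H$ be admissible. For $t\in[t_k,t_{k+1})$ we have $W_t(H)\le(m_n+e^{c\Delta}\delta_n)g_k=\delta H_t$, so $H\in\G_\sigma(\delta)$.

Write $R_k,W_k$ for the values at $t_k$, and let $u_k:=u^{n,N-k}_{t_k}$ and $\ell_k:=L_{t_k}/L_{t_{k-1}}$. We claim that $R_k-rW_k\le g_ku_k(r)$ for all $r\ge0$. This is trivial for $k=N$. If it holds for $k+1$, then for $y\ge r$,
\begin{align*}
R_k-rW_k&\le\delta_n(y-r)g_k+R_k-yW_k\\
&=g_k\big(\delta_n(y-r)+\Delta-m_ny\big)+\E(R_{k+1}-y\ell_{k+1}W_{k+1}\,|\,\F_{t_k})\\
&\le g_k\big(\delta_n(y-r)+\Delta-m_ny+\E(u_{k+1}(y\ell_{k+1})\,|\,\F_{t_k})\big),
\end{align*}
which proves the claim.

Given $x$, put $s_0:=s$, $y_k:=s_k+x_k$ and $s_{k+1}:=y_k\ell_{k+1}$. Changing the order of summation gives
\begin{equation}\label{Psi}
\Psi(H,x)=\E\sum_{k<N}g_k(\Delta-m_ny_k+\delta_nx_k).
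\end{equation}
Let $\nu\le N$ be the first $k$ with $u_k(s_k)=0$. On $\{k<\nu\}$, \eqref{rec} yields
\[
u_k(s_k)\le\delta_nx_k+\Delta-m_ny_k+\E(u_{k+1}(s_{k+1})\,|\,\F_{t_k}).
\]
Summing over $k$, we see that the grid rule $g_k=\one_{\{k<\nu\}}$ has $\Psi(H,x)\ge\E u_0(s)$.

The grid rules form a convex weak$^*$-compact subset of $\prod_kL^\infty(\F_{t_k})$. The function $\Psi$ is affine in each argument and weak$^*$-continuous in $H$. Under these conditions the minimax theorem \cite{Fan} gives $\inf_x\max_H\Psi=\max_H\inf_x\Psi$. Now $\inf_x\Psi(H,x)$ equals $\E(R_0-sW_0)$ if $H$ is admissible, and $-\infty$ otherwise. Hence
\[
\E u_0(s)\le\inf_x\max_H\Psi=\max_{H\text{ admissible}}\E(R_0-sW_0)\le\E u_0(s),
\]
and the remaining assertions follow.
\end{proof}

\subsection{Continuous time}

Suppose that $\Gamma(\delta)<\infty$. By Lemma \ref{value} below, the limit
\begin{equation}\label{v}
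v_t(s):=\lim_{n\to\infty}u^n_t(s)
\end{equation}
exists. It is nonnegative, non-increasing and $\delta$-Lipschitz in $s$, and $v_t(0)>0$. Define the \emph{floor} and the \emph{barrier} by
\begin{equation}\label{ab}
a_t:=\max\{s\ge0:v_t(s)=v_t(0)-\delta s\},\qquad b_t:=\inf\{s\ge0:v_t(s)=0\}.
\end{equation}
These processes are optional, $0\le a_t\le v_t(0)/\delta\le b_t\le\infty$, and $v_t$ has slope $-\delta$ on $[0,a_t]$. The associated CUSUM process is
\begin{equation}\label{S}
S_t:=M_tL_t,\qquad M_t:=\sup_{\tau<t}\frac{a_\tau}{L_\tau},\quad M_0:=0.
\end{equation}
The process $M$ is finite (Lemma \ref{value}), non-decreasing and left-continuous. We denote by $dM$ the measure that gives $[0,t)$ the mass $M_t$.

\begin{thm}\label{main}
Let $\gamma>0$ satisfy $\Pi_\gamma<\Pi_\infty$, and set $\delta:=\Pi_\gamma$. Then $\delta>0$, $\Gamma(\delta)=\gamma$, and problem \eqref{problem} has an optimal rule. A rule $G$ with $D(G)\le\delta$ and alarm time $T$ is optimal if and only if, almost surely,
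\begin{enumerate}
\item[(A)] $S_tW_t(G)\le R_t(G)$ for all $t\ge0$;
\item[(B)] $T<\infty$ and $S_T\ge b_T$;
\item[(C)] $W_t(G)=\delta G_t$ for $dM$-almost every $t$.
\end{enumerate}
Every optimal rule satisfies $S_t\le b_t$ for all $t<T$, and therefore
\begin{equation}\label{sandwich}
T^-:=\inf\{t\ge0:S_t\ge b_t\}\ \le\ T\ \le\ \inf\{t\ge0:S_t>b_t\}=:T^+ .
\end{equation}
In particular, if $T^-=T^+$ a.s., then this stopping time is the unique optimal rule.
\end{thm}

Condition (C) is an equalizer property: the conditional delay takes its worst value whenever the floor pushes $S$ upward.

To specialize the theorem, call an optional process $\theta$, with values in a measurable space, a \emph{state process} if for each $\Delta>0$ there is a kernel $p_\Delta$ with the following property. For every bounded stopping time $\sigma$, the conditional law of $(\theta_{\sigma+\Delta},L_{\sigma+\Delta}/L_\sigma)$ given $\F_\sigma$ is $p_\Delta(\theta_\sigma,\cdot)$. Denote the classical CUSUM process and stopping times by
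\[
S^\circ_t:=\sup_{\tau\le t}L_t/L_\tau,\qquad T_h:=\inf\{t:S^\circ_t\ge h\},\qquad T_h^+:=\inf\{t:S^\circ_t>h\}.
\]

\begin{cor}\label{cor}
\hfill
\begin{enumerate}
\item[(i)] If $\theta$ is a state process, then in Theorem \ref{main} we have $a_t=a(\theta_t)$ and $b_t=b(\theta_t)$ for deterministic functions $a$ and $b$.
\item[(ii)] Let $\log\Lambda$ be a nonzero L\'evy process relative to $(\F_t)$. For every $c\ge0$ and every $\gamma>0$ an optimal rule exists, and there is a constant $h\ge1$ such that all optimal rules satisfy $T_h\le T\le T_h^+$.
\item[(iii)] In the setting of {\rm(ii)}, for every $h>1$ the stopping time $T_h$ is the unique optimal rule for $\gamma=\E T_h$.
\end{enumerate}
\end{cor}

The main theorem of \cite{FO} is the optimality assertion in (iii) for $c=0$. The levels $\E T_h$ need not exhaust $(0,\infty)$. For instance, if a Poisson intensity rises from $\lambda$, then $\E T_h\ge1/\lambda$ for $c=0$ and all $h>1$.

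\begin{rem}\label{hyp}
\hfill
\begin{enumerate}
\item[(i)] The hypothesis of Theorem \ref{main} holds for all $\gamma$ under the following condition. For each $r>0$ there is a constant $K\ge1$ such that $\ell:=\Lambda_{t+r}/\Lambda_t$ satisfies $\E(\ell\one_{\{\ell>K\}}|\F_t)\le1/4$ for all $t$. Indeed, let $G\in\G_0(\delta)$ and $r=2\delta$. Then $r\E(G_{t+r}\ell\,|\F_t)\le W_t(G)\le\delta G_t$, so
\[
G_t/2\le\E\big((G_t-G_{t+r})\ell\,|\,\F_t\big)\le K\E(G_t-G_{t+r}\,|\,\F_t)+G_t/4 .
\]
Thus $\E G_{t+r}\le(1-\frac1{4K})\E G_t$ and $\Gamma(\delta)\le4Kr$. Since $\delta$ is arbitrary, $\Pi_\infty=\infty$.
\item[(ii)] The hypothesis cannot be dropped. Let $c=0$, and let a Brownian motion have drift $t$ at each time $t$ after the change. Fix $\eta>0$ and stop at the first time $k\eta$ with $\Lambda_{k\eta}>\Lambda_{(k-1)\eta}$. Each post-change block triggers the alarm with probability at least $1/2$, so the delay is at most $3\eta$. Under $\PP$ the blocks trigger independently with summable probabilities, so $\PP(T=\infty)>0$. Hence $\Pi_\gamma=0$ for all $\gamma$, and no rule is optimal.
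\end{enumerate}
\end{rem}

\begin{rem}
The following two models lie outside the scope of \cite{FO}.
\begin{enumerate}
\item[(i)] \emph{Regime switching.} Let $\theta$ be an observed finite-state Markov chain, unaffected by the change. Let an independent Brownian motion acquire the drift $\mu(\theta_t)$, where $\mu$ never vanishes. Then $\theta$ is a state process, and Remark \ref{hyp}(i) applies because $\E(\ell^2|\F_t)$ is bounded. Just after $T^-$ the chain is constant, so $S_{T^-+}\ge b(\theta_{T^-})$. Also $L_t>L_{T^-}$ at times $t>T^-$ arbitrarily close to $T^-$, so $T^+=T^-$. Consequently, for every $\gamma$ the unique optimal rule is
\[
\inf\Big\{t:\ \sup_{\tau<t}a(\theta_\tau)L_t/L_\tau\ge b(\theta_t)\Big\}.
\]
\item[(ii)] \emph{Hawkes processes.} Let events occur at times $\zeta_j$ with intensity $\mu+\theta_{t-}$, where $\theta_t=\sum_{\zeta_j\le t}\alpha e^{-\beta(t-\zeta_j)}$ and $0<\alpha<\beta$. Suppose that $\mu$ drops from $\mu_0$ to $\mu_1>0$, and let $c=0$. Then
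\[
\Lambda_t=e^{(\mu_0-\mu_1)t}\prod_{\zeta_j\le t}\frac{\mu_1+\theta_{\zeta_j-}}{\mu_0+\theta_{\zeta_j-}} .
\]
Since $\ell\le e^{(\mu_0-\mu_1)r}$, Theorem \ref{main} and Corollary \ref{cor}(i) apply for every $\gamma$.

In contrast, $D(T_h)=\infty$ for every $h>1$. To see this, choose $\tau>0$ with $e^{(\mu_0-\mu_1)\tau}\le h^{1/3}$, so that $S^\circ\le h^{1/3}$ on $[0,\tau]$. Fix $r>0$. For each $K$, the event $\{\theta_\tau>K\}$ has positive probability. On it, the $\PP_\tau$-martingale $\Lambda_\tau/\Lambda_t$, $t\in[\tau,\tau+r]$, has conditional variance at most $\exp((\mu_0-\mu_1)^2re^{\beta r}/K)-1$. By Doob's inequality it stays in $(h^{-1/3},h^{1/3})$ with conditional probability tending to one as $K\to\infty$. In that case $S^\circ\le h^{2/3}$ on $[0,\tau+r]$. Hence $D(T_h)\ge r$, and $r$ is arbitrary.
\end{enumerate}
\end{rem}

The proof of Theorem \ref{main} uses two lemmas, proved in the appendix. The first identifies $v$ as a value function, and the second settles existence.

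\begin{lem}\label{value}
Let $\Gamma(\delta)<\infty$. Almost surely, the limit \eqref{v} exists for all $t$ and $s$, and $t\mapsto v_t(0)$ is positive and locally bounded. For every bounded stopping time $\sigma$, the variable $v_\sigma(0)$ is integrable and the following hold.
\begin{enumerate}
\item[(i)] If $H\in\G_\sigma(\delta)$, then a.s.\ $R_t(H)-sW_t(H)\le H_tv_t(s)$ for all $t\ge\sigma$ and $s\ge0$.
\item[(ii)] If $s\ge0$ is $\F_\sigma$-measurable, there are $H^j\in\G_\sigma(\delta)$, with bounded support and $H^j_\sigma=1$, such that $R_\sigma(H^j)-sW_\sigma(H^j)\uparrow v_\sigma(s)$ a.s.
\end{enumerate}
\end{lem}

\begin{lem}\label{exist}
If $\Pi_\gamma<\Pi_\infty$, then problem \eqref{problem} has an optimal rule.
\end{lem}

We next introduce the continuous-time Lagrangian, still assuming $\Gamma(\delta)<\infty$. A \emph{weight} is a finite, adapted, non-decreasing, left-continuous process $Z$ with $Z_0=0$. As before, $dZ$ gives $[0,t)$ the mass $Z_t$. Let $\rho$ be a bounded stopping time, let $I$ be $[0,\rho)$ or $[0,\rho]$, and let $Z(I)$ be $Z_\rho$ or $Z_{\rho+}$ accordingly. We call $I$ \emph{integrable} if $\E(Z(I)L_\rho)<\infty$.

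Under $\E\int\cdot\,dZ$, a nonnegative integrand may be replaced by its optional projection \cite[VI.57]{DM}. Since $L_t-c\int_0^tL_r\,dr$ is a martingale, this gives
\begin{equation}\label{parts}
\E(Z(I)L_\rho)=\E\Big(\int_IL\,dZ+c\int_0^\rho ZL\,dt\Big).
\end{equation}
Also, $\E(Z_tL_t\one_{\{t<\rho\}})\le\E(Z_\rho L_\rho)$. Thus the linear functional
\[
\Phi_Z(H):=\E\Big(\int H(1-ZL)\,dt+\delta\int HL\,dZ\Big)
\]
is finite for bounded optional $H$ supported in an integrable interval.

Let $H\in\G_\sigma(\delta)$ for some $\sigma$, and let $I$ be integrable. Optional projection and Fubini's theorem give
\[
\E\int_IW(H)L\,dZ=\E\int_0^\rho HZL\,dt+\E\big(Z(I)L_\rho W_\rho(H)\big),
\]
and hence
\begin{equation}\label{key}
\Phi_Z(H\one_I)+\E\big(R_\rho(H)-Z(I)L_\rho W_\rho(H)\big)=\ARL(H)+\E\int_I\big(\delta H-W(H)\big)L\,dZ .
\end{equation}
Suppose that all bounded intervals are integrable and that $H\in\G_\rho(\delta)$ has bounded support. Subtracting \eqref{key} from the same identity for a long deterministic interval, we obtain
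\begin{equation}\label{tail}
\Phi_Z(H\one_{I^c})\ge\E\big(R_\rho(H)-Z(I)L_\rho W_\rho(H)\big).
\end{equation}

\begin{prop}\label{mult}
If $\Gamma(\delta)<\infty$, there is a weight $Z$ for which all bounded intervals are integrable and $\Phi_Z(H)\le\Gamma(\delta)$ for every rule $H$ with bounded support, whatever its delay.
\end{prop}

\begin{proof}
Apply Proposition \ref{grid} with $\sigma=0$ and $s=0$. Since $\E u_0^n(0)\le\Gamma(\delta)$, there is an $x$ with $\max_H\Psi(H,x)\le\Gamma(\delta)+1/n$. Put $Z^n_t:=\sum_{k\Delta<t}x_k/L_{k\Delta}$. Let $\rho\le n-1$ be a stopping time, and let $\rho'$ be the first grid point strictly after it. For $g_k=\one_{\{k\Delta\le\rho\}}$, formula \eqref{Psi} reads
\[
\Psi(H,x)=\E\Big(\rho'-\int_0^{\rho'}Z^nL\,dt+\delta_n\int_{[0,\rho]}L\,dZ^n\Big).
\]
We have $\E\int_\rho^{\rho'}Z^nL\,dt\le m_n\E(Z^n_{\rho+}L_\rho)$. Using \eqref{parts}, we conclude that
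\begin{equation}\label{approx}
\E\Big(\rho+(\delta_n-m_n)Z^n_{\rho+}L_\rho-(1+c\delta)\int_0^\rho Z^nL\,dt\Big)\le\Gamma(\delta)+\frac1n,\qquad\rho\le n-1 .
\end{equation}
Taking $\rho=t$ and applying Gronwall's inequality gives $\E(Z^n_{t+}L_t)\le C_t$, with $C_t$ independent of $n\ge t+1$.

This bound and \eqref{approx} persist when $Z^n$ is replaced by a convex combination of $Z^n,Z^{n+1},\dots$. By the Koml\'os lemma we may therefore assume that $Z^n_q$ converges a.s.\ for every rational $q$. Set $Z_0:=0$ and $Z_t:=\sup_{q<t}\lim_nZ^n_q$. Then
\[
Z_t\le\liminf_nZ^n_t\le\limsup_nZ^n_{t+}\le Z_{t+},\qquad t\ge0 .
\]
Fatou's lemma gives $\E(Z_tL_t)\le C_t$. Hence $Z$ is a weight and, $L$ being a submartingale, all bounded intervals are integrable.

Let $\rho$ be a bounded stopping time with $Z_\rho\le K$ for a constant $K$, and put $\rho_n:=\rho\wedge\inf\{t:Z^n_t>K+1\}$. Then $\rho_n\to\rho$, $Z^n\le K+1$ on $[0,\rho_n]$, and $Z^n_t\to Z_t$ for almost every $t$. Dominated convergence gives
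\[
\E\int_0^{\rho_n}Z^nL\,dt\to\E\int_0^\rho ZL\,dt .
\]
For each $n$, either $\rho_n=\rho$ or $Z^n_{\rho_n+}\ge K+1$, so $\liminf_nZ^n_{\rho_n+}\ge Z_\rho$. By optional sampling and Fatou's lemma,
\[
\liminf_n\E(Z^n_{\rho_n+}L_{\rho_n})=\liminf_n\E(Z^n_{\rho_n+}e^{c\rho_n}\Lambda_\rho)\ge\E(Z_\rho L_\rho).
\]
Applying \eqref{approx} to $\rho_n$ and then using \eqref{parts}, we get $\Phi_Z(\one_{[0,\rho)})\le\Gamma(\delta)$. For a general bounded $\rho$, apply this to $\rho\wedge\inf\{t:Z_t>K\}$ and let $K\to\infty$, using dominated convergence. Finally, \eqref{layers} extends the bound to all rules with bounded support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An optimal rule exists by Lemma \ref{exist}, and $\delta>0$ because a rule with zero delay vanishes. Suppose that some $G\in\G_0(\delta)$ had $\ARL(G)>\gamma$. For small $\epsilon$, the rule $e^{-\epsilon t}G_t$ would still satisfy the false alarm constraint, and its delay would be less than $\delta$ by Lemma \ref{basic}(i). This is impossible. Hence $\Gamma(\delta)=\gamma$, and the optimal rules are the maximizers of $\ARL$ over $\G_0(\delta)$.

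In Steps 1--6, $G$ is optimal and $Z$ is the weight of Proposition \ref{mult}. We write $R=R(G)$, $W=W(G)$ and $Y_t:=Z_{t+}L_t$.

\smallskip\noindent\emph{Step 1: complementary slackness.}
By \eqref{key} with $I=[0,n)$,
\[
\gamma\ge\Phi_Z(G\one_{[0,n)})=\E\int_0^nG\,dt+\E(Z_nL_nW_n)+\E\int_{[0,n)}(\delta G-W)L\,dZ .
\]
The first term on the right tends to $\gamma$, and the others are nonnegative. Therefore
\begin{equation}\label{slack}
\Phi_Z(G\one_{[0,n)})\to\gamma,\qquad\text{and a.s.}\quad W=\delta G\quad dZ\text{-a.e.}
\end{equation}

\smallskip\noindent\emph{Step 2: conditional optimality.}
We claim that a.s., for all $t$,
\begin{equation}\label{front}
R_t-Y_tW_t=G_tv_t(Y_t).
\end{equation}
Let $\sigma$ be a bounded stopping time, and take $H^j$ from Lemma \ref{value}(ii) with $s=Y_\sigma$. The process $G\one_{[0,\sigma]}+G_\sigma H^j\one_{(\sigma,\infty)}$ is a rule with bounded support. Apply \eqref{key} and \eqref{slack} to its first part, and \eqref{tail} to its second. Proposition \ref{mult} then gives
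\[
\gamma\ge\gamma-\E(R_\sigma-Y_\sigma W_\sigma)+\E\big(G_\sigma(R_\sigma(H^j)-Y_\sigma W_\sigma(H^j))\big).
\]
Letting $j\to\infty$ yields $\E(R_\sigma-Y_\sigma W_\sigma)\ge\E(G_\sigma v_\sigma(Y_\sigma))$. The opposite inequality holds pointwise by Lemma \ref{value}(i). So \eqref{front} holds at $\sigma$, and hence for all $t$.

If $Y_t\le s\le a_t$, then $v_t(Y_t)=v_t(s)+\delta(s-Y_t)$, and \eqref{front} becomes
\[
R_t-sW_t=G_tv_t(s)+(s-Y_t)(\delta G_t-W_t).
\]
By Lemma \ref{value}(i), the last term vanishes. Thus
\begin{equation}\label{below}
Y_t<a_t\quad\Longrightarrow\quad W_t=\delta G_t\ \text{ and }\ R_t-sW_t=G_tv_t(s)\ \text{ for all }s\in[Y_t,a_t].
\end{equation}

\smallskip\noindent\emph{Step 3: comparison of $Z$ and $M$.}
For $dZ$-almost every $\tau$ with $G_\tau>0$, \eqref{slack}, \eqref{front} and Lemma \ref{value}(i) give
\[
v_\tau(Y_\tau)=R_\tau/G_\tau-\delta Y_\tau\le v_\tau(0)-\delta Y_\tau ,
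\]
so that $Y_\tau\le a_\tau$. Suppose that $G>0$ on $[0,t)$. Then $Z_{\tau+}\le M_t$ for $dZ$-almost every $\tau<t$. For any $z\ge0$, the set $\{\tau:Z_{\tau+}\le z\}$ has $dZ$-measure at most $z$. Hence
\begin{equation}\label{ZM}
Z_t\le M_t\quad\text{whenever }G>0\text{ on }[0,t).
\end{equation}

\smallskip\noindent\emph{Step 4: condition {\rm(B)}.}
The numbers $\gamma-\Phi_Z(\one_{[0,T(x)\wedge n)})$ are nonnegative. By \eqref{layers} and \eqref{slack}, their integrals over $x\in(0,1)$ tend to zero. By Fatou's lemma, for almost every $x$,
\[
\limsup_n\Phi_Z(\one_{[0,T(x)\wedge n)})=\gamma .
\]
Fix such an $x$ and an integer $k$. Let $\sigma:=T(x)\wedge k$ and $A:=\{T(x)\le k\}$, and take $H^j$ from Lemma \ref{value}(ii) with $s=Z_\sigma L_\sigma$. For $n>k$, the process $\one_{[0,T(x)\wedge n)}+\one_AH^j$ is a rule with bounded support. Proposition \ref{mult} therefore forces $\Phi_Z(\one_AH^j)\le0$. By \eqref{tail} with $I=[0,\sigma)$ and monotone convergence,
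\[
\E\big(\one_Av_\sigma(Z_\sigma L_\sigma)\big)\le0 .
\]
Thus $Z_\sigma L_\sigma\ge b_\sigma$ on $A$, and \eqref{ZM} gives $S_\sigma\ge b_\sigma$ on $A$. Since $k$ is arbitrary and $\E T=\gamma<\infty$, (B) follows.

\smallskip\noindent\emph{Step 5: condition {\rm(A)} and \eqref{sandwich}.}
Fix rationals $z,q>0$ and a stopping time $\sigma\le q$. Put
\[
B:=\{a_\sigma>zL_\sigma\},\qquad A:=B\cap\{R_q<zL_qW_q\},\qquad z':=z\vee Z_{\sigma+},\qquad s:=z'L_\sigma .
\]
On $B$ we have $R_\sigma-sW_\sigma=G_\sigma v_\sigma(s)$, by \eqref{front} or \eqref{below}. The rule $G':=G(1-\one_A\one_{[q,\infty)})$ belongs to $\G_0(\delta)$, so $R_\sigma(G')-sW_\sigma(G')\le G_\sigma v_\sigma(s)$. Subtracting and integrating over $B$ gives
\[
\E\big(\one_A(R_q-z'L_qW_q)\big)\ge0 .
\]
The integrand is strictly negative on $A$, so $\PP(A)=0$. By the section theorem, $\sigma$ can be chosen so that $B$ contains $\{M_q>z\}$ up to an event of arbitrarily small probability. Hence $R_q\ge zL_qW_q$ a.s.\ on $\{M_q>z\}$. This proves (A) at rational times, and right limits give it at all times.

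At a bounded stopping time $\sigma$ we have $W_\sigma>0$ on $\{G_\sigma>0\}$, by right-continuity of $G$. Hence $W_t>0$ for all $t<T$. If $b_t<\infty$, Lemma \ref{value}(i) gives $R_t\le b_tW_t$. So (A) implies that $S_t\le b_t$ for $t<T$. Together with (B), this proves \eqref{sandwich}.

\smallskip\noindent\emph{Step 6: condition {\rm(C)}.}
For $dM$-almost every $t$ we have $M_{t'}>M_t$ for all $t'>t$. Fix such a $t$. We may assume that $G_t>0$, since otherwise $W_t=0$. We show that every interval $[t,t')$ contains a point at which $W=\delta G$; right-continuity then gives $W_t=\delta G_t$. If $Z_{t'}>Z_t$, such a point exists by \eqref{slack}. Otherwise, choose $\tau\in[t,t')$ with $a_\tau/L_\tau>M_t$. By \eqref{ZM}, $Z_{\tau+}=Z_t\le M_t$. Thus $Y_\tau<a_\tau$, and \eqref{below} applies.

\smallskip\noindent\emph{Step 7: sufficiency.}
Let $G\in\G_0(\delta)$ satisfy (A)--(C). We now use the weight $M$. Put $\rho_K:=K\wedge\inf\{t:M_t>K\}$, so that $[0,\rho)$ is integrable for all $\rho\le\rho_K$, and $\rho_K\uparrow\infty$. Let $G^*$ be an optimal rule, let $G':=G^*\one_{[0,\rho_K)}$, and let $T'(x)\le\rho_K$ be the stopping times determined by $G'$. By \eqref{key}, (A) and (C),
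\[
\Phi_M(G\one_{[0,T'(x))})\le\ARL(G).
\]
Next let $\rho:=T(x)\wedge\rho_K$. For almost every $x$, (B) shows that a.s.\ either $v_\rho(S_\rho)=0$ or $G'_\rho=0$. Hence, by \eqref{key} and Lemma \ref{value}(i),
\[
\Phi_M(G'\one_{[0,T(x))})\ge\ARL(G')-\E\big(G'_\rho v_\rho(S_\rho)\big)=\ARL(G').
\]
Integrating both inequalities over $x$ gives $\ARL(G')\le\Phi_M(GG')\le\ARL(G)$. Letting $K\to\infty$, we obtain $\ARL(G)\ge\gamma$, so $G$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By induction, $u^{n,k}_t(s)$ is a measurable function of $(\theta_t,s)$, because the conditional expectation in \eqref{rec} is an integral against $p_\Delta(\theta_t,\cdot)$. The claim follows from \eqref{v} and \eqref{ab}.

(ii) Remark \ref{hyp}(i) applies, since $\ell$ is independent of $\F_t$ and distributed as $\Lambda_r$. A constant process is a state process, so $a$ and $b$ are constants, and $S_{t+}=aS^\circ_t$. Condition (B) forces $a>0$ and $b<\infty$. Let $h:=b/a\ge1$. Theorem \ref{main} gives $S^\circ_T\ge h$ and, on taking right limits, $S^\circ_t\le h$ for $t<T$.

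(iii) We have $T_h>0$ by right-continuity. Since $\PP(\Lambda_1>1)>0$, there is a $k$ with $\PP(\Lambda_k>h)>0$, and independence of the increments gives $\E T_h<\infty$. Let $T$ be optimal for $\gamma=\E T_h$, and let $h'$ be the constant in (ii). If $h\le h'$, then $T_h\le T_{h'}\le T$. If $h>h'$, then $T\le T^+_{h'}\le T_h$. In both cases $\E T=\gamma=\E T_h$ forces $T=T_h$ a.s.
\end{proof}

\appendix
\section{Additional proofs}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) Choose $\eta$ with $\phi(\eta)=\delta/2$, and let $H^\epsilon_t:=e^{-\epsilon(t-\sigma)}H_t$. Since $e^{-\epsilon r}\le e^{-\epsilon\eta}+(1-e^{-\epsilon\eta})\one_{\{r<\eta\}}$ for $r\ge0$, we have for $t\ge\sigma$
\[
W_t(H^\epsilon)\le e^{-\epsilon(t-\sigma)}\big(e^{-\epsilon\eta}W_t(H)+(1-e^{-\epsilon\eta})\phi(\eta)H_t\big)\le\tfrac12(1+e^{-\epsilon\eta})\,\delta H^\epsilon_t .
\]

(ii) We have $e^{-\kappa t}L_t=e^{-t/\delta}\Lambda_t$, so the first rule has $W_t=\delta e^{-\kappa t}$. The second rule agrees with the first before $\sigma$, and its value of $W_\sigma$ is no larger. It therefore satisfies the constraint before $\sigma$. From $\sigma$ on, it is a multiple of $H$.

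(iii) The function $f(t):=\E\int_t^\infty HL\,dr$ satisfies $f(0)\le\delta$ and $f(t)\le\delta\E(H_tL_t)=-\delta f'(t)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Lemma \ref{value}]
Let $\mathcal H$ be the set of $H\in\G_\sigma(\delta)$ with bounded support and $H_\sigma=1$. Let $V_\sigma(s)$ be the essential supremum of $R_\sigma(H)-sW_\sigma(H)$ over $\mathcal H$. This family is directed upward, because members of $\mathcal H$ can be pasted along events in $\F_\sigma$. Lemma \ref{basic}(ii) therefore gives $\E(e^{-\kappa\sigma}V_\sigma(0))\le\Gamma(\delta)$, so $V_\sigma(0)$ is integrable.

The processes $\one_{[\sigma,\sigma+\eta)}$ with $0<\phi(\eta)\le\delta$ lie in $\mathcal H$. They show that $V_\sigma(s)\ge0$ and $V_\sigma(0)\ge\phi^{-1}(\delta)$. Given $H\in\G_\sigma(\delta)$, divide it by $H_\sigma$ on $\{H_\sigma>0\}$, replace it by one of these processes elsewhere, and truncate at a deterministic time tending to infinity. This yields
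\begin{equation}\label{Vbound}
R_\sigma(H)-sW_\sigma(H)\le H_\sigma V_\sigma(s).
\end{equation}
In particular, $u^n_\sigma(s)\le V_\sigma(s)$ by Proposition \ref{grid}.

Conversely, let $H\in\mathcal H$, and let $H^\epsilon\in\G_\sigma(\delta')$ be as in Lemma \ref{basic}(i). Let $\hat H$ be the grid rule with $g_k=H^\epsilon_{t_k}$ for $k<N$. For large $n$ we have $\hat H\ge H^\epsilon$. Moreover, $\hat H_r\le H^\epsilon_{r-\Delta}$ for $r\ge t_1$, so
\[
W_{t_k}(\hat H)\le m_ng_k+e^{c\Delta}W_{t_k}(H^\epsilon)\le(m_n+e^{c\Delta}\delta')g_k .
\]
Thus $\hat H$ is admissible for large $n$, and Proposition \ref{grid} gives
\[
\liminf_nu^n_\sigma(s)\ge R_\sigma(H^\epsilon)-sW_\sigma(H^\epsilon).
\]
Letting $\epsilon\downarrow0$ and taking the essential supremum over $H$, we conclude that $u^n_\sigma(s)\to V_\sigma(s)$ a.s.

By the section theorem for rational $s$ and the common Lipschitz bound, the limit \eqref{v} exists a.s.\ for all $t$ and $s$, and $v_\sigma=V_\sigma$. Assertion (i) follows in the same way from \eqref{Vbound}, applied at bounded stopping times $\rho\ge\sigma$. If $\sigma\le k$ and $H\in\mathcal H$, then (i) gives $R_\sigma(H)\le k+\E(v_k(0)|\F_\sigma)$. Hence
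\[
\phi^{-1}(\delta)\le v_t(0)\le k+\E(v_k(0)\,|\,\F_t),\qquad t\le k,
\]
which proves positivity and local boundedness. A strictly positive martingale is pathwise bounded away from zero on compact intervals, so $M$ is finite.

For (ii), choose a sequence in $\mathcal H$ over which the supremum defining $V_\sigma(s)$ is reached for every rational $s$. The Lipschitz bound extends this to all $s$ simultaneously. Let $H^j$ be, at each $\omega$, the best of the first $j$ members for the given $\F_\sigma$-measurable $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
Choose $\Pi_\gamma<\delta'<\delta''<\Pi_\infty$. There is a $\gamma'$ with $\Pi_{\gamma'}>\delta''$, so $\Gamma(\delta'')\le\gamma'<\infty$. Take rules $G^n\in\G_0(\delta')$ with $\ARL(G^n)\ge\gamma$ and $D(G^n)\to\Pi_\gamma$. These properties survive the convex combinations of the Koml\'os lemma, so we may assume that $G^n_q$ converges a.s.\ for each rational $q$. Then $G_t:=\sup_{q>t}\lim_nG^n_q$ is a rule, and $G^n_t\to G_t$ for almost every $t$. Fatou's lemma gives $W_q(G)\le\Pi_\gamma\lim_nG^n_q$. Letting $q\downarrow t$ shows that $D(G)\le\Pi_\gamma$.

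It remains to exclude $\ARL(G)=\gamma-3\eta$ with $\eta>0$. In that case,
\begin{equation}\label{escape}
\liminf_n\E\int_t^\infty G^n_r\,dr\ge3\eta\qquad\text{for every }t .
\end{equation}
We shall assemble these tails into a rule in $\G_0(\delta'')$ with infinite $\ARL$.

Let $F^n:=(G^n-G)^+$ and $B_t:=e^{-(c+1/\delta')t}$. By dominated convergence and Lemma \ref{basic}(iii), $\E\int_0^\infty F^nL\,dt\to0$. Doob's inequality then shows that $\sup_tL_tW_t(F^n)\to0$ in probability.

We construct times $0=r_1<r_2<\cdots\uparrow\infty$ and rules $H^j\in\G_0(\delta')$, with $H^j$ vanishing from $r_{j+1}$ on, such that
\begin{equation}\label{blocks}
\E\int_{r_j}^{r_{j+1}}H^j\,dt\ge\eta,\qquad W_t\big((H^j-G)^+\big)\le2^{-j}B_t\quad\text{for }t\le r_j .
\end{equation}
Given $r_j$, put $\sigma_n:=\inf\{t:W_t(F^n)>2^{-j}B_t\}$ and $A_n:=\{\sigma_n\le r_j\}$. Then $\PP(A_n)\to0$. The rule $G^n(1-\one_{A_n}\one_{[\sigma_n,\infty)})$ belongs to $\G_0(\delta')$ and satisfies the second condition in \eqref{blocks}. Its expected integral over $[r_j,\infty)$ is smaller than that of $G^n$ by $\E(\one_{A_n}R_{r_j}(G^n))$. This loss tends to zero, because Lemma \ref{value} at level $\delta'$ bounds all the variables $R_{r_j}(G^n)$ by one integrable variable. By \eqref{escape}, the expected integral exceeds $2\eta$ for some $n$. Truncating that rule at a large $r_{j+1}>r_j+1$ gives $H^j$.

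The process $J:=G\vee\sup_jH^j$ is non-increasing and lower semicontinuous, hence right-continuous. It is thus a rule, and $\ARL(J)=\infty$. On $[r_j,\infty)$ we have $J\le G+H^j+\sum_{i>j}(H^i-G)^+$. So, for $t\in[r_j,r_{j+1})$,
\[
W_t(J)\le\delta'G_t+\delta'J_t+B_t .
\]
For $\epsilon\in(0,1)$ define the rule $\tilde G:=\frac12((1-\epsilon)G+\epsilon J+B)$. Since $G+B\le2\tilde G$, Lemma \ref{basic}(ii) and the last display give
\[
2W_t(\tilde G)\le2\delta'\tilde G_t+\epsilon(\delta'G_t+B_t)\le2\big(\delta'+\epsilon(\delta'+1)\big)\tilde G_t .
\]
For small $\epsilon$ we get $\tilde G\in\G_0(\delta'')$ and $\ARL(\tilde G)=\infty$, which contradicts $\Gamma(\delta'')<\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} J.~R. Baxter and R.~V. Chacon. Compactness of stopping times. \emph{Z. Wahrsch. Verw. Gebiete} 40 (1977), 169--181.
\bibitem{Beibel} M.~Beibel. A note on Ritov's Bayes approach to the minimax property of the CUSUM procedure. \emph{Ann. Statist.} 24 (1996), 1804--1812.
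\bibitem{CF} A.~Chronopoulou and G.~Fellouris. Optimal sequential change detection for fractional diffusion-type processes. \emph{J. Appl. Probab.} 50 (2013), 29--41.
\bibitem{DS} F.~Delbaen and W.~Schachermayer. A general version of the fundamental theorem of asset pricing. \emph{Math. Ann.} 300 (1994), 463--520.
\bibitem{DM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential}, vols.\ A and B. North-Holland, 1978 and 1982.
\bibitem{ELS} N.~El Karoui, S.~Loisel and Y.~Salhi. Minimax optimality in robust detection of a disorder time in doubly-stochastic Poisson processes. \emph{Ann. Appl. Probab.} 27 (2017), 2515--2538.
\bibitem{Fan} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39 (1953), 42--47.
\bibitem{FO} J.~E. Figueroa-L\'opez and S.~\'Olafsson. Change-point detection for L\'evy processes. arXiv:1611.01561, 2016.
\bibitem{HTX} D.~Han, F.~Tsung and J.~Xian. Optimal sequential tests for monitoring changes in the distribution of finite observation sequences. arXiv:1907.13421, 2019.
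\bibitem{Lai} T.~L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} 44 (1998), 2917--2929.
\bibitem{Lorden} G.~Lorden. Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} 42 (1971), 1897--1908.
\bibitem{M86} G.~V. Moustakides. Optimal stopping times for detecting changes in distributions. \emph{Ann. Statist.} 14 (1986), 1379--1387.
\bibitem{M04} G.~V. Moustakides. Optimality of the CUSUM procedure in continuous time. \emph{Ann. Statist.} 32 (2004), 302--315.
\bibitem{M08} G.~V. Moustakides. Sequential change detection revisited. \emph{Ann. Statist.} 36 (2008), 787--807.
\bibitem{Page} E.~S. Page. Continuous inspection schemes. \emph{Biometrika} 41 (1954), 100--115.
\bibitem{Poor} H.~V. Poor. Quickest detection with exponential penalty for delay. \emph{Ann. Statist.} 26 (1998), 2179--2205.
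\bibitem{Ritov} Y.~Ritov. Decision theoretic optimality of the CUSUM procedure. \emph{Ann. Statist.} 18 (1990), 1464--1469.
\bibitem{Shir} A.~N. Shiryaev. Minimax optimality of the method of cumulative sums (CUSUM) in the case of continuous time. \emph{Russian Math. Surveys} 51 (1996), 750--751.
\bibitem{Tajer} A.~Tajer. Pollak's minimax quickest change detection: non-asymptotic optimality. arXiv:2608.29491, 2026.
\bibitem{Wang} H.~Wang, L.~Xie, Y.~Xie, A.~Cuozzo and S.~Mak. Sequential change-point detection for mutually exciting point processes over networks. arXiv:2102.05724, 2021.
\end{thebibliography}

\end{document}
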